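\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\La}{\Lambda}
\newcommand{\sG}{\mathcal G}
\newcommand{\sO}{\mathcal O}
\newcommand{\hg}{\hat h_{\rm geom}}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\gon}{gonal}
\DeclareMathOperator{\Bif}{Bif}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Genus and gonality of small curves]{Genus and Gonality of Small Curves:\\ A Short Proof}
\author{Claude}
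\date{Autonomous unpublished manuscript}

\begin{abstract}
Ji and Xie proved that, in a one-parameter algebraic family of endomorphisms of $\P^N$ with non-empty bifurcation set, the gonality and the ratio of genus to degree tend to infinity along every generic sequence of small curves. We give a short proof of this theorem in full generality.

If either quantity stays bounded, the curves split into many pieces of bounded degree over one of finitely many fixed disks. Arithmetic equidistribution selects pieces which converge to a passive curve through a point with dense orbit in the Julia set. We prove that one such curve forces stability. No woven currents or symmetric products are needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Genus and gonality of small curves}
Fix $N\geq1$, $d\geq2$ and a smooth irreducible quasi-projective complex curve $\La$. We consider a \emph{one-parameter algebraic family}
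\[
f:\La\times\P^N\to\La\times\P^N,\qquad (s,z)\mapsto(s,f_s(z)),
\]
of endomorphisms of algebraic degree $d$. Write $L(s)$ for the sum of the Lyapunov exponents of the equilibrium measure of $f_s$. The \emph{bifurcation set} is $\Bif(f):=\supp dd^cL$.

A \emph{horizontal curve} is an irreducible closed algebraic curve $\Gamma\subset\La\times\P^N$ which dominates $\La$. We write $\deg(\Gamma)$ for its degree over $\La$, $\genus(\Gamma)$ for its geometric genus, and $\gon(\Gamma)$ for the least degree of a non-constant rational function on it. A sequence of horizontal curves is \emph{generic} if no proper subvariety of $\La\times\P^N$ contains infinitely many of its terms.

Throughout, $K\subset\C$ is any finitely generated field over which $\La$ and $f$ are defined. A sequence of horizontal curves over $\overline K$ is \emph{small} if its canonical Moriwaki heights tend to zero (Definition \ref{def:small}). The main examples are sequences of \emph{dynatomic curves}, the irreducible components of the loci $\{f^n=f^m\}$ with $n>m\geq0$. These have height zero.

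\subsection{Main results}
We reprove the following results of Ji and Xie \cite[Theorems 1.2--1.4]{JX}.

\begin{thm}\label{thm:one}
Suppose that $N=1$ and that $f$ is neither isotrivial nor a flexible Latt\`es family. Along every small sequence $(\Gamma_n)$ of distinct horizontal curves over $\overline K$, both $\gon(\Gamma_n)$ and $\genus(\Gamma_n)/\deg(\Gamma_n)$ tend to infinity.
\end{thm}

This is a special case of the main theorem, which holds in every dimension.

\begin{thm}\label{thm:main}
Suppose that $\Bif(f)\neq\emptyset$. Then every generic small sequence $(\Gamma_n)$ of horizontal curves over $\overline K$ satisfies
\[
\gon(\Gamma_n)\to+\infty\qquad\text{and}\qquad\frac{\genus(\Gamma_n)}{\deg(\Gamma_n)}\to+\infty .
\]
\end{thm}

For dynatomic curves the statement about the genus has a converse.

\begin{thm}\label{thm:stable}
The set $\Bif(f)$ is empty if and only if $\genus(\Gamma_n)/\deg(\Gamma_n)$ is bounded along some generic sequence $(\Gamma_n)$ of dynatomic curves.
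\end{thm}

For the deduction of uniform boundedness results from these theorems we refer to \cite[Section 8]{JX}.

\subsection{Previous results}

\subsubsection{Results on genus and gonality}
Gonality growth for dynatomic curves was obtained by Nguyen--Saito \cite{NS} in the flexible Latt\`es case and by Doyle--Poonen \cite{DP} for $z^d+c$. Castelnuovo's inequality, which we also use, appears in \cite{DP} and, for preimage curves, in \cite{FHI}.

The only earlier proof of Theorem \ref{thm:main} known to us is that of \cite{JX}. It forms a limit current from the curves, slices it, and approximates the slice by uniformly woven currents on finer and finer grids. An intersection theory for these approximations shows that they meet the bifurcation current. Gonality requires a second construction on symmetric products, with a pullback theory for woven currents on singular quotients.

We keep the overall plan of \cite{JX}: equidistribution produces a passive curve, and this contradicts bifurcation. Counting components over disks by Riemann--Hurwitz is an idea from the theory of laminar currents \cite{BLS,Duj}, and it is used in \cite{JX} as well.

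\subsubsection{Results on stability}
The proof in \cite{JX} ends by invoking the theorem of Bianchi--Ji--Xie \cite{BJX} that an equilibrium web, in the sense of Berteloot--Bianchi--Dupont \cite{BBD}, implies stability. We do not assume that theorem, and prove what we need in Proposition \ref{prop:criterion}.

The proof of that proposition is close to these works. Step 1 is \cite[Lemma 2.5]{BBD}, credited there to Dujardin, and proved as in \cite[Proposition 3.1]{BJX}. Step 2 is a variant of the unstable manifold argument of \cite[Section 4]{BJX}, attributed there to Berteloot and Buff. Step 3 is a short form of \cite[Proposition 3.5]{BBD}. The difference is that we use only orbits which end at a repelling periodic point. This removes the need for the key ingredient of \cite{BJX}, the uniqueness of graphs through almost every point.

\subsection{Strategy of the proof}
Suppose that one of the two quantities is bounded by $M$. We fix $4M+4$ disjoint disks meeting $\Bif(f)$, and we never subdivide them.

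Over one of these disks, $\Gamma_n$ has at least $\deg(\Gamma_n)/2M$ components. This elementary count is the only place where genus or gonality enters, and it treats both at once. Many of the components have bounded degree and small mass for the Green current.

By equidistribution these components accumulate on a set of positive equilibrium measure, hence at a point whose orbit is dense in the Julia set. We take a limit of \emph{one} sequence of components and get a passive curve through that point.

Finally, a passive curve forces stability over its \emph{whole} disk as soon as its orbit is dense in the Julia set at \emph{one} parameter. That parameter need not be known to lie in $\Bif(f)$. This is why no intersection with the bifurcation current has to be controlled.

Apart from classical theorems and the formalism of heights, the proof of Theorem \ref{thm:main} quotes only the standard facts (E1)--(E3) of Section \ref{sec:bif} and the equidistribution theorem of Yuan--Zhang (Theorem \ref{thm:YZ}).

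\subsection{Organization of the paper}
Section \ref{sec:pieces} counts components over disks and takes their limits. Section \ref{sec:bif} proves the stability criterion. Section \ref{sec:height} collects the two consequences of smallness that we use. The three theorems are proved in Section \ref{sec:proof}.

\section{Pieces of horizontal curves over disks}\label{sec:pieces}

\subsection{The Green current and the geometric height}
Let $f$ be a holomorphic family of endomorphisms of $\P^N$ of degree $d$ over a complex manifold. Locally in the parameter $s$, lift $f_s$ to a homogeneous polynomial map $\tilde f_s$ of $\C^{N+1}$ depending holomorphically on $s$. The limit
\[
G_s(w):=\lim_{j\to\infty} d^{-j}\log\|\tilde f_s^j(w)\|=\log\|w\|+g(s,[w]),\qquad w\neq0,
\]
is locally uniform, $g$ is continuous, and $G_s\circ\tilde f_s=d\,G_s$; see \cite{DS}. Let $\omega$ be the Fubini--Study form. The \emph{Green current}
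\[
T:=\lim_{j\to\infty} d^{-j}(f^j)^*\omega=\omega+dd^cg
\]
is positive, closed and compatible with base change. For an analytic curve $Z$ we write $\int_ZT$ for the mass of $T\wedge[Z]$, which can be computed on the normalization of $Z$. We call $Z$ \emph{passive} if $\int_ZT=0$.

Now let $f$ be a one-parameter algebraic family and $\Gamma$ a horizontal curve. Its \emph{geometric height}, that is, its canonical height over $\C(\La)$ \cite{CS}, is
\[
\hg(\Gamma):=\frac1{\deg(\Gamma)}\lim_{j\to\infty} d^{-j}\int_\Gamma(f^j)^*\omega .
\]
Each integral is the degree of a map from the smooth projective model of $\Gamma$ to $\P^N$. So $\hg$, like degree, genus and gonality, does not change when $(\La,f,\Gamma)$ is conjugated by a field automorphism of $\C$. Since mass is lower semicontinuous,
\begin{equation}\label{eq:mass}
\int_\Gamma T\leq\deg(\Gamma)\,\hg(\Gamma).
\end{equation}

\subsection{Counting pieces}
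A \emph{piece} of $\Gamma$ over an open disk $D\subset\La$ is an irreducible component of the analytic curve $\Gamma\cap(D\times\P^N)$. Pieces correspond to the connected components of the preimage of $D$ in the normalization of $\Gamma$. Each is a branched cover of $D$, and their degrees add up to $\deg(\Gamma)$.

\begin{lem}\label{lem:count}
Let $M\geq1$ be an integer and let $D_1,\dots,D_{4M+4}\subset\La$ be disjoint open disks. Let $\Gamma$ be a horizontal curve such that
\begin{equation}\label{eq:bounded}
\genus(\Gamma)\leq M\deg(\Gamma)\qquad\text{or}\qquad\gon(\Gamma)\leq M.
\end{equation}
Then over some $D_i$ there are at least $\deg(\Gamma)/4M$ pieces $\Sigma$ of $\Gamma$ with
\begin{equation}\label{eq:good}
\deg(\Sigma)\leq8M\qquad\text{and}\qquad\int_\Sigma T\leq8M\,\hg(\Gamma).
\end{equation}
\end{lem}

\begin{proof}
Let $\overline\Gamma$ and $\overline\La$ be the smooth projective models, and put $e:=\deg(\Gamma)$ and $g_0:=\genus(\overline\La)$. We first find a factorization $\overline\Gamma\to C\to\overline\La$ such that $C\to\overline\La$ has degree $a\geq e/M$ and total ramification
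\[
\rho=2\genus(C)-2-a(2g_0-2)\leq(2M+2)a .
\]
If $\genus(\Gamma)\leq Me$, take $C=\overline\Gamma$. Otherwise $\Gamma$ has a non-constant rational function $\phi$ of degree at most $M$, and we let $C$ be the smooth projective curve with function field $\C(\La)(\phi)$. Both $\overline\Gamma\to C$ and $\phi:C\to\P^1$ have degree at most $M$. Castelnuovo's inequality \cite[Theorem 3.11.3]{St} gives $\genus(C)\leq ag_0+(a-1)(M-1)$, so $\rho\leq2M(a-1)$.

Over one of the disks, say $D_i$, the ramification of $C\to\overline\La$ is at most $a/2$. By Riemann--Hurwitz, the preimage of $D_i$ in $C$ has Euler characteristic at least $a/2$. A connected open Riemann surface has Euler characteristic at most $1$, so this preimage has at least $a/2\geq e/2M$ components. The preimage of $D_i$ in $\overline\Gamma$ has at least as many.

At most $e/8M$ pieces over $D_i$ violate the first inequality of \eqref{eq:good}. By \eqref{eq:mass}, at most $e/8M$ violate the second. This leaves at least $e/4M$ pieces.
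\end{proof}

\subsection{Limits of pieces}
We use Bishop's theorem in the following form \cite[Section 16.1]{Ch}. A sequence of closed analytic curves in a complex manifold, with locally uniformly bounded areas, has a subsequence converging as currents to an effective analytic cycle. The support of this cycle contains every limit of points of the subsequence.

\begin{lem}\label{lem:limit}
Let $f$ be a holomorphic family over $U\times D$ admitting a lift $\tilde f$, where $U$ is a complex manifold and $D\subset\C$ is a disk. Let $\Sigma_j\subset\{\theta_j\}\times D\times\P^N$ be closed analytic curves which are branched covers of $D$ of degree at most $m$, with $\int_{\Sigma_j}T\to0$. Suppose that points $y_j\in\Sigma_j$ converge to $y\in\{\theta\}\times D\times\P^N$, where $\theta\in U$. Then $y$ lies on an irreducible passive curve $Z\subset\{\theta\}\times D\times\P^N$ which is a finite branched cover of $D$.
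\end{lem}

\begin{proof}
Let $0\leq\chi\leq1$ be a smooth function with compact support in $D$. Then
\[
\int_{\Sigma_j}\chi\,\omega=\int_{\Sigma_j}\chi\,T-\int_{\Sigma_j}g\,dd^c\chi
\leq\int_{\Sigma_j}T+m\sup_{\{\theta_j\}\times\supp\chi\times\P^N}|g|\int_D|dd^c\chi| ,
\]
which is bounded in $j$. The area of $\Sigma_j$ in the direction of $D$ is at most $m$ times the area of $D$. By Bishop's theorem, a subsequence converges to an effective cycle $Z'$ in $\{\theta\}\times D\times\P^N$ whose support contains $y$. Since $g$ is continuous, $T\wedge[Z']=\lim T\wedge[\Sigma_j]=0$.

Let $Z$ be a component of $Z'$ through $y$. It is passive. It is not contained in a fiber $\P^N$, because there the $T$-mass of a curve equals its degree. So $Z\to D$ is proper and non-constant.
\end{proof}

\section{Bifurcation theory: a criterion for stability}\label{sec:bif}

\subsection{The equilibrium measure}
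For a holomorphic family $f$, let $\mu_s$ be the equilibrium measure of $f_s$, and let $J_s:=\supp\mu_s$ be the Julia set. Let $R_n(s)$ be the set of repelling fixed points of $f_s^n$ in $J_s$. The following facts can all be found in \cite{DS}; the limit in (E2) is the theorem of Briend--Duval \cite{BD}.

\begin{itemize}
\item[(E1)] The probability measure $\mu_s$ is invariant and ergodic, so almost every orbit is dense in $J_s$. It gives no mass to locally closed analytic sets of dimension less than $N$. Moreover $f_s^{-1}(J_s)=J_s$.
\item[(E2)] The map $f_s^n$ has at most $1+d^n+\dots+d^{Nn}$ fixed points, and $d^{-Nn}\sum_{p\in R_n(s)}\delta_p\to\mu_s$.
\item[(E3)] The function $L(s)=\int\log|\Jac f_s|\,d\mu_s$ is finite and continuous. Here the complex Jacobian is measured in the Fubini--Study metric.
\end{itemize}

\subsection{Compact invariant families of graphs}
In the rest of this section, $f$ is a holomorphic family over a connected Riemann surface $S$. The space of holomorphic maps $\gamma:S\to\P^N$ carries the topology of locally uniform convergence, and $f$ acts on it continuously by $(f\gamma)(s):=f_s(\gamma(s))$.

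\begin{prop}\label{prop:criterion}
Let $\sG$ be a compact set of holomorphic maps $S\to\P^N$ with $f\sG\subset\sG$. Suppose that $J_{s_0}\subset\{\gamma(s_0):\gamma\in\sG\}$ for some $s_0\in S$. Then:
\begin{enumerate}
\item for each $p\in R_n(s_0)$, exactly one $\gamma_p\in\sG$ satisfies $\gamma_p(s_0)=p$;
\item $\gamma_p(s)$ is a repelling fixed point of $f_s^n$ for every $s\in S$;
\item $L$ is harmonic on $S$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: uniqueness.} Suppose that distinct $\gamma,\gamma'\in\sG$ take the value $p$ at $s_0$. In coordinates centered at $s_0$ and $p$, write $\gamma(s)-\gamma'(s)=s^kv+O(s^{k+1})$ with $v\neq0$. With $A:=Df^n_{s_0}(p)$, induction on $j$ gives
\[
(f^{nj}\gamma)(s)-(f^{nj}\gamma')(s)=s^kA^jv+O(s^{k+1}).
\]
By equicontinuity, the elements of $\sG$ with value $p$ at $s_0$ map a fixed disk around $s_0$ into a bounded part of the chart. Cauchy's estimate then bounds $A^jv$ independently of $j$. This is impossible because $p$ is repelling, and (1) follows.

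Put $R:=\bigcup_nR_n(s_0)$. By uniqueness, $f\gamma_p=\gamma_{f_{s_0}(p)}$ for $p\in R$, so $f^n\gamma_p=\gamma_p$ for $p\in R_n(s_0)$. Let $E\subset S$ be the countable set of parameters at which two different maps $\gamma_p$, $p\in R$, take the same value. For $s\notin E$, the points $\gamma_p(s)$ with $p\in R_n(s_0)$ are $(1+o(1))d^{Nn}$ distinct fixed points of $f_s^n$. By (E2), this set differs from $R_n(s)$ by $o(d^{Nn})$ points. Hence
\begin{equation}\label{eq:equi}
d^{-Nn}\sum_{p\in R_n(s_0)}\delta_{\gamma_p(s)}\longrightarrow\mu_s\qquad\text{for every }s\notin E.
\end{equation}

\medskip
\textbf{Step 2: the points stay repelling.} Suppose that (2) fails for some $p\in R_n(s_0)$. We first choose a convenient parameter. Let $P(s,\cdot)$ be the characteristic polynomial of $Df_s^n(\gamma_p(s))$. For $|c|\leq1$, the holomorphic function $P(\cdot,c)$ is non-zero at $s_0$, so its zeros are isolated. By assumption it has a zero for some such $c$, and by Rouch\'e's theorem we may take $|c|<1$. So there is a disk in $S$ on which the eigenvalues are holomorphic functions and one of them has modulus less than $1$. Each of these functions is either open or a constant of modulus greater than $1$. We can therefore fix $s\notin E$ in this disk at which no eigenvalue has modulus $0$ or $1$.

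Thus $f_s^n$ is invertible near $\gamma_p(s)$, and this fixed point is hyperbolic but not repelling. Let $O$ be a small compact neighborhood of it. Let $W$ be the compact set of points which are endpoints of arbitrarily long $f_s^n$-orbits contained in $O$. By the unstable manifold theorem, $W$ lies in a locally closed complex submanifold of dimension less than $N$. So $\mu_s(W)=0$ by (E1).

By (1) and the compactness of $\sG$, there is an open neighborhood $\Omega$ of $p$ such that
\begin{equation}\label{eq:trap}
\gamma\in\sG,\quad\gamma(s_0)\in\Omega\quad\Longrightarrow\quad\gamma(s)\in O.
\end{equation}
Shrink $\Omega$ so that the inverse branch $\psi$ of $f^n_{s_0}$ fixing $p$ maps $\Omega$ into itself.

Let $q\in R\cap\Omega$ and $j\geq1$. Since $\psi^j(q)\in J_{s_0}$, some $\gamma\in\sG$ has $\gamma(s_0)=\psi^j(q)$. The values of $\gamma,f^n\gamma,\dots,f^{nj}\gamma$ at $s_0$ lie in $\Omega$, so by \eqref{eq:trap} their values at $s$ form an orbit in $O$. The last of these maps takes the value $q$ at $s_0$, so it equals $\gamma_q$ by (1). As $j$ is arbitrary, $\gamma_q(s)\in W$. Now \eqref{eq:equi} and (E2) give
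\[
\mu_s(W)\geq\limsup_{l\to\infty}d^{-Nl}\,\#\bigl(R_l(s_0)\cap\Omega\bigr)\geq\mu_{s_0}(\Omega)>0 .
\]
This contradiction proves (2).

\medskip
\textbf{Step 3: harmonicity.} Let $\sigma$ be a cluster value of the measures $d^{-Nn}\sum_{p\in R_n(s_0)}\delta_{\gamma_p}$ on $\sG$. It is an $f$-invariant probability measure. By \eqref{eq:equi}, evaluation at any $s\notin E$ maps $\sigma$ to $\mu_s$. So for these $s$,
\[
L(s)=\int u_\gamma(s)\,d\sigma(\gamma),\qquad\text{where }u_\gamma(s):=\log|\Jac f_s(\gamma(s))| .
\]
By (2), the graphs of the $\gamma_p$ avoid the critical hypersurface of $f$. By Hurwitz's theorem, the graph of any $\gamma\in\supp\sigma$ either avoids this hypersurface or lies in it. The second case has $\sigma$-measure zero, since $L$ is finite. In the first case, the Jacobian is a nowhere vanishing holomorphic map from $\gamma^*\det T_{\P^N}$ to $(f\gamma)^*\det T_{\P^N}$. As $\det T_{\P^N}$ has curvature $(N+1)\omega$, we get
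\[
dd^cu_\gamma=(N+1)\bigl(\gamma^*\omega-(f\gamma)^*\omega\bigr).
\]
We integrate this identity against $\sigma$. Fubini's theorem applies, because the $u_\gamma$ are locally uniformly bounded above and $L$ is continuous. The right side integrates to zero by invariance of $\sigma$. Hence $dd^cL=0$.
\end{proof}

\begin{cor}\label{cor:passive}
Let $\gamma:S\to\P^N$ be a holomorphic map with passive graph. If for one $s_0\in S$ the orbit of $\gamma(s_0)$ is dense in $J_{s_0}$, then $L$ is harmonic on $S$.
\end{cor}

\begin{proof}
On a small disk in $S$, lift $\gamma$ to a holomorphic map $\tilde\gamma$ with values in $\C^{N+1}\setminus\{0\}$. Passivity means that $G_s(\tilde\gamma(s))$ is harmonic. After multiplying $\tilde\gamma$ by a nowhere vanishing holomorphic function, we may assume that it is zero. Then $G_s(\tilde f_s^j(\tilde\gamma(s)))=0$ for all $j$, so $\bigl|\log\|\tilde f_s^j(\tilde\gamma(s))\|\bigr|\leq\sup|g|$. By Montel's theorem, $(f^j\gamma)_{j\geq0}$ is a normal family. Proposition \ref{prop:criterion} applies to its closure.
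\end{proof}

\section{Heights and equidistribution}\label{sec:height}

\subsection{Small curves}
We return to a one-parameter algebraic family over $K$. Let $r$ be the transcendence degree of $K$ over $\Q$, and put $F:=K(\La)$. A horizontal curve $\Gamma$ over $\overline K$ determines a closed point $\xi_\Gamma$ of $\P^N_F$. Let $\overline\sO_f(1)$ be the nef $f$-invariant adelic extension of $\sO(1)$ given by Tate's limit \cite[Theorem 6.1.1]{YZ}. For a nef adelic line bundle $\overline H$ on $F/\Z$, the \emph{canonical Moriwaki height} is
\[
\hat h_f^{\overline H}(\Gamma):=\frac{\overline\sO_f(1)|_{\xi_\Gamma}\cdot\overline H^{\,r+1}}{[F(\xi_\Gamma):F]} .
\]

\begin{defi}[{\cite[Section 6.3]{JX}}]\label{def:small}
The sequence $(\Gamma_n)$ is \emph{small} if $\hat h_f^{\overline H}(\Gamma_n)\to0$ for every such $\overline H$.
\end{defi}

Take for $\overline H$ the pullback of an ample hermitian line bundle $\overline A$ on a projective arithmetic model of $K$. The projection formula \cite[Proposition 1.3]{Mo}, applied to each term of Tate's limit, gives $\hat h_f^{\overline H}=(\overline A^{\,r+1})\,\hg$, and $\overline A^{\,r+1}>0$. So every small sequence satisfies
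\begin{equation}\label{eq:geomsmall}
\hg(\Gamma_n)\to0 .
\end{equation}

\subsection{Conjugate curves}\label{sec:spread}
Let $k:=K\cap\overline\Q$. Choose a transcendence basis $b=(b_1,\dots,b_r)$ of $K$, and an element $t\in F$ transcendental over $K$. Spread $\La$ out to a morphism $X\to B$ of smooth affine $k$-varieties with function fields $F$ and $K$. After shrinking, we may assume that its generic fiber is an open subset of $\La$, that $f$ and a lift $\tilde f$ are defined over all of $X$, and that $b:B\to\A^r$ and $(b,t):X\to\A^{r+1}$ are \'etale. Thus $(b,t)$ gives local coordinates on $X(\C)$ in which the map to $B(\C)$ is the projection to $b$. Complex points are taken through $k\subset\C$. If $K$ is a number field, then $B(\C)$ is one point.

Outside a countable union of proper subvarieties, the points $\theta\in B(\C)$ are the $k$-embeddings $K\to\C$. We simply call them \emph{embeddings}. The inclusion $K\subset\C$ is one of them, denoted by $\theta_0$. Over an embedding $\theta$, the fiber $X_\theta$ is a Zariski open subset of the corresponding conjugate of $\La$.

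Given a sequence $(\Gamma_n)$, let $V_n$ be the Zariski closure of $\xi_{\Gamma_n}$ in $X\times\P^N$, and let $e_n$ be its degree over $X$. Over an embedding $\theta$, the fiber $V_{n,\theta}$ is a reduced union of horizontal curves of total degree $e_n$. They are the conjugates of $\Gamma_n$ by automorphisms of $\C$ extending $\theta$, restricted to $X_\theta$. In particular, each has the same degree, genus, gonality and geometric height as $\Gamma_n$.

\subsection{The relative equidistribution theorem}
For $x\in X(\C)$ outside a proper subvariety, let $\mu_{n,x}$ be the uniform probability measure on the $e_n$ points of $V_n$ above $x$. We view $\mu_{n,x}$ and $\mu_x$ as measures on $\{x\}\times\P^N(\C)$. The following is \cite[Theorem 5.4.6]{YZ}, which extends a theorem of Moriwaki \cite{Mo}. We state it for the bundle $\overline\sO_f(1)$, for which $\P^N_F$ has height zero, and for the place $k\subset\C$.

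\begin{thm}[Yuan--Zhang]\label{thm:YZ}
Let $\overline H$ be a nef adelic line bundle on $X/\Z$ with $\overline H^{\,r+2}=0$, whose geometric part has positive top self-intersection. Let $\eta$ be the measure $c_1(\overline H)^{r+1}$ on $X(\C)$. If $(\Gamma_n)$ is generic and $\hat h_f^{\overline H}(\Gamma_n)\to0$, then
\[
\nu_n:=\int\mu_{n,x}\,d\eta(x)\longrightarrow\nu:=\int\mu_x\,d\eta(x)
\]
against continuous functions with compact support on $X(\C)\times\P^N(\C)$.
\end{thm}

We apply it to one particular $\overline H$, similar to the polarization built from elliptic curves in \cite[Section 3.1]{Mo}. Fix a Latt\`es map $\ell$ of $\P^1$ over $\Q$. Its equilibrium measure $\lambda$ is equivalent to Lebesgue measure. On $(\P^1)^{r+1}$, the adelic extension of $\sO(1,\dots,1)$ invariant under $\ell\times\dots\times\ell$ is nef, and its arithmetic self-intersection vanishes by invariance. Its pullback $\overline H$ by $(b,t)$ therefore satisfies the hypotheses of the theorem. In the coordinates $(b,t)$ we have
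\begin{equation}\label{eq:product}
\eta=(r+1)!\,\lambda^{\otimes(r+1)} .
\end{equation}

\section{\texorpdfstring{Growth of genus and gonality: proof of Theorems \ref{thm:one}, \ref{thm:main} and \ref{thm:stable}}{Growth of genus and gonality: proof of the main theorems}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that one of the two conclusions fails. After passing to a subsequence, there is an integer $M$ such that every $\Gamma_n$ satisfies \eqref{eq:bounded}.

\medskip
\textbf{The disks.} Since $L$ is continuous, $\Bif(f)$ has no isolated point, so it is infinite. Choose $4M+4$ of its points in $X_{\theta_0}$. Around them choose disjoint coordinate neighborhoods $U\times D_i\subset X(\C)$, where $U\subset B(\C)$ is an open neighborhood of $\theta_0$ and $D_i$ is a disk in the coordinate $t$. The function $L$ is continuous on $X(\C)$, and a locally uniform limit of harmonic functions is harmonic. So we can shrink $U$ to ensure that
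\begin{equation}\label{eq:nonharmonic}
L\text{ is not harmonic on }\{\theta\}\times D_i,\quad\text{for every }\theta\in U\text{ and every }i.
\end{equation}
Fix a compact neighborhood $U'\subset U$ of $\theta_0$ and closed disks $D_i'\subset D_i$ of positive radius. Let $Q$ be the compact set $\bigcup_iU'\times D_i'\times\P^N(\C)$.

\medskip
\textbf{A point with dense orbit.} For an embedding $\theta\in U'$, consider the pieces of the components of $V_{n,\theta}$ over the disks $\{\theta\}\times D_i$. Call such a piece \emph{good} if it has degree at most $8M$ and $T$-mass at most $8M\hg(\Gamma_n)$. Let $A_n$ be the closure of the set of points of $Q$ which lie on a good piece of $V_{n,\theta}$ for some embedding $\theta\in U'$.

By Lemma \ref{lem:count}, applied to each component, $V_{n,\theta}$ has at least $e_n/4M$ good pieces. Each maps onto its disk, and two different pieces meet in a discrete set. Hence
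\[
\sum_i\int_{D_i'}\mu_{n,(\theta,t)}(A_n)\,d\lambda(t)\geq\frac1{4M}\min_i\lambda(D_i') .
\]
Almost every $\theta\in U'$ is an embedding. Integrating over $\theta$ and using \eqref{eq:product}, we obtain $\nu_n(A_n)\geq c$ for a constant $c>0$ independent of $n$.

By Theorem \ref{thm:YZ}, each of the compact sets $\overline{\bigcup_{n\geq j}A_n}$ has $\nu$-measure at least $c$. They decrease with $j$, so their intersection $A$ also has $\nu(A)\geq c$. Thus $\mu_x(A)>0$ for some $x=(\theta,t)$ in some $U'\times D_i'$. By (E1), there is a point $y=(x,z)\in A$ such that the $f_x$-orbit of $z$ is dense in $J_x$.

\medskip
\textbf{The contradiction.} Since $y\in A$, there are $n_j\to\infty$ and good pieces $\Sigma_j\subset V_{n_j}$ over disks $\{\theta_j\}\times D_i$ which contain points converging to $y$. Their degrees are at most $8M$, and $\int_{\Sigma_j}T\to0$ by \eqref{eq:geomsmall}. Lemma \ref{lem:limit} gives an irreducible passive curve through $y$ which is a finite branched cover of $\{\theta\}\times D_i$.

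Let $(\pi,\gamma):S\to D_i\times\P^N$ be its normalization. Apply Corollary \ref{cor:passive} to the family $(f_{(\theta,\pi(s))})_{s\in S}$, the map $\gamma$, and a point $s_0$ above $y$. It shows that $L(\theta,\pi(\cdot))$ is harmonic on $S$. So $L(\theta,\cdot)$ is harmonic on $D_i$ outside the discrete set of critical values of $\pi$. Being continuous, it is harmonic on all of $D_i$. This contradicts \eqref{eq:nonharmonic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Dynatomic curves are defined over $\overline K$ and have height zero. So the ``if'' part follows from Theorem \ref{thm:main}.

For the converse we argue as in \cite{JX}, with Proposition \ref{prop:criterion} supplying the motion of the cycles. Suppose that $L$ is harmonic. By \cite[Theorem 1.6]{BBD}, every parameter lies in a disk $D$ over which $f$ has an equilibrium web. This is a compactly supported $f$-invariant probability measure on the space of holomorphic maps $D\to\P^N$, whose image under evaluation at each $s\in D$ is $\mu_s$. Its support $\sG$ satisfies $f\sG\subset\sG$ and $\{\gamma(s):\gamma\in\sG\}=J_s$ for all $s\in D$.

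Apply Proposition \ref{prop:criterion} at every $s_0\in D$. It shows that over $D$ the set $Y_n:=\{(s,p):s\in\La,\ p\in R_n(s)\}$ is a finite disjoint union of holomorphic graphs. So $Y_n\to\La$ is a finite unramified covering. In the algebraic curve $\{f_s^n(z)=z\}$, the set $Y_n$ is closed, and it is open by the implicit function theorem. Hence each connected component $\Gamma$ of $Y_n$ is a dynatomic curve. Comparing Euler characteristics gives
\[
2\genus(\Gamma)-2\leq-\chi(\Gamma)=-\chi(\La)\deg(\Gamma),
\]
so $\genus(\Gamma)/\deg(\Gamma)$ is bounded independently of $\Gamma$ and $n$.

By (E1) and (E2), the union of these curves is Zariski dense. Enumerate the proper subvarieties of $\La\times\P^N$ defined over the countable field $\overline K$. Choose $\Gamma_j$ among our curves so that it lies in none of the first $j$ subvarieties. The Zariski closure of any infinite subsequence is defined over $\overline K$, so it is all of $\La\times\P^N$. Thus $(\Gamma_j)$ is generic.
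\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
For $N=1$, the set $\Bif(f)$ is the classical bifurcation locus \cite{DeM}. By McMullen's theorem \cite[Theorem 2.2]{McM}, an algebraic family without bifurcations is isotrivial or a flexible Latt\`es family. Hence $\Bif(f)\neq\emptyset$. A proper subvariety of the surface $\La\times\P^1$ contains only finitely many irreducible curves, so $(\Gamma_n)$ is generic, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
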